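\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{im}

\title{The Converse of the Maximum Principle for Harmonic Maps into Spheres and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
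\maketitle

\begin{abstract}
A region that supports a strictly convex function contains no image of a
non-constant harmonic map from a closed manifold. This fact, applied to Gauss
maps, underlies many Bernstein theorems. We determine exactly which regions
contain no such image when the target is an irreducible symmetric space of
compact type, such as a sphere or a Grassmannian. They are the regions whose
compact subsets carry a vector field with positive definite covariant
derivative. Every other region contains a balanced geodesic net, and images of
harmonic maps from closed surfaces of every large genus. The vector field
cannot in general be chosen as a gradient, even in $S^2$, which answers a
question of Assimos and Jost. It nevertheless yields regularity, a Liouville
theorem and gradient estimates without an energy bound. In $S^2$ the criterion
becomes an explicit statement about convex polytopes.
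\end{abstract}

\textbf{Keywords:} harmonic map, maximum principle, convex function, geodesic
net, Grassmannian, Gauss map, Bernstein theorem.

\tableofcontents

\section{Introduction}

Moser \cite{Mo} proved that an entire minimal graph of codimension one with
bounded slope is a hyperplane, and Lawson--Osserman \cite{LO} showed that the
corresponding statement fails in higher codimension. Many positive results in
higher codimension rest on the theorem of Ruh--Vilms \cite{RV} that the Gauss
map of a minimal submanifold is harmonic. After passing to a tangent cone and
to its link \cite{FC}, one has a harmonic map from a closed manifold into some
region of a Grassmannian, and one wants to conclude that it is constant.

Following Assimos--Jost \cite{AJ1}, we say that an open subset $\cR$ of a
Riemannian manifold $N$ has \emph{property $(\star)$} if every harmonic map
from a closed connected Riemannian manifold into $\cR$ is constant. The problem
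is to decide which regions have this property. Its history can be arranged in
four steps.

\begin{enumerate}
\item A strictly convex function on $\cR$ implies $(\star)$, by the maximum
principle \cite{Go}. Hildebrandt--Jost--Widman \cite{HJW}, Jost--Xin \cite{JX}
and Jost--Xin--Yang \cite{JXY} found successively larger regions with such
functions, and derived Bernstein theorems from them.

\item Assimos--Jost \cite{AJ1} replaced the function by a family of convex
hypersurfaces and used Sampson's maximum principle \cite{Sa}; see also
\cite{ABG}. This is again a sufficient condition.

\item An obvious necessary condition is the absence of closed geodesics. Emery
conjectured that it already gives a strictly convex function, and Kendall
\cite{Ke} refuted this. Using symmetry, Assimos--Jost \cite{AJ2} constructed
harmonic maps from closed surfaces into Kendall's region. They considered the
chain of implications
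\begin{equation}\label{chain}
\begin{array}{rl}
&\cR\text{ supports a strictly convex function}\\
\Longrightarrow&\cR\text{ has property }(\star)\\
\Longrightarrow&\text{all harmonic maps from round spheres }S^m,\ m\ge1,
\text{ into }\cR\text{ are constant}\\
\Longrightarrow&\cR\text{ contains no closed geodesic}
\end{array}
\end{equation}
and asked which of them can be reversed, in particular the first one.

\item In this paper we give a condition that is both necessary and sufficient.
A function is strictly convex when its gradient $Y$ satisfies
$\la\nabla_vY,v\ra>0$ for all $v\ne0$. We keep this inequality and drop the
requirement that $Y$ be a gradient. We call such a vector field
\emph{expanding}.
\end{enumerate}

Our main result is the following. A balanced geodesic net is a finite system of
geodesic arcs, with positive tensions that are in equilibrium at every vertex.

\begin{thm}[Converse of the maximum principle]\label{main}
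Let $N$ be a simply connected irreducible symmetric space of compact type, and
let $\cR\subset N$ be open. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $\cR$ has property $(\star)$.
\item Every harmonic map from a closed connected surface into $\cR$ is constant.
\item $\cR$ contains no balanced geodesic net.
\item Every compact subset of $\cR$ carries an expanding vector field.
\end{enumerate}
If these conditions fail, then for every sufficiently large $g$ there is a
non-constant harmonic map into $\cR$ from some closed Riemann surface of genus
$g$.
\end{thm}

The theorem covers the spheres $S^n$, $n\geq2$, and all oriented Grassmannians
$G^+_{p,n}$ with $n\ge3$, except the reducible space $G^+_{2,4}$. Nothing is
assumed about the shape, the topology or the boundary of $\cR$. Some hypothesis
on $N$ is needed, by Example~\ref{torus}.

Condition (d) is strictly weaker than the existence of convex functions, and
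the questions about \eqref{chain} can now be answered completely.

\begin{thm}\label{strict}
None of the implications in \eqref{chain} can be reversed. The first two fail
to be reversible for connected regions in the round $S^2$, and the third for a
connected region in the round $S^4$.
\end{thm}

The method of \cite{AJ1} gives no estimates. Expanding fields do, so that
Theorem~\ref{main} turns the qualitative property $(\star)$ into a quantitative
one. In the spaces of that theorem, the next result applies to every compact
subset of a region with property $(\star)$.

\begin{thm}\label{estimates}
Let $N$ be any closed Riemannian manifold, and let $K\subset N$ be a compact set
that carries an expanding vector field. Then every stationary harmonic map
$\phi$ from an open set $\Omega\subsetneq\R^m$, $m\geq2$, with values in $K$ is
smooth, and
\[
|d\phi(x)|\le \frac{C(K,m)}{\dist(x,\partial\Omega)}.
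\]
Every harmonic map $\R^m\to K$ is constant.
\end{thm}

For $S^2$ we describe all regions with property $(\star)$ in terms of convex
polytopes (Corollary~\ref{polytope}). For Grassmannians, the region of planes
of slope less than $\beta$ has property $(\star)$ exactly when $\beta\le2$
(Corollary~\ref{slope}). In \cite[Section 5.2]{AJ1} this property is asserted in
codimension two for all $\beta$, and Moser's theorem in codimension two is
deduced from it. That deduction therefore has a gap. We do not decide here
whether Moser's theorem holds in codimension two.

The substance of Theorem~\ref{main} is the construction of a harmonic map when
(d) fails. Duality only produces a stationary varifold, which may be diffuse
and supported on a very irregular set. In Section~\ref{nets} we replace it,
without leaving $\cR$, by a finite net that is infinitesimally rigid. In
Section~\ref{surfaces} we thicken the net to a surface. Rigidity allows us to
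cancel all the obstructions by varying the conformal structure.

Several ingredients come from elsewhere. Expanding fields are known in control
theory as escape vector fields \cite{Ya}. The duality argument is of the kind
used by Sullivan \cite{Su}, and White \cite{Wh} showed that stationary varifolds
are the only obstruction to linear isoperimetric inequalities. The duality
between tensions and expansive motions is taken from the theory of tensegrities
\cite{RW}, and Lemma~\ref{hull} uses the concavity argument of Cheeger--Gromoll
\cite{CG}. The idea of thickening a graph to a surface with long necks appears,
for symmetric examples, in \cite{AJ2}.

\section{Preliminaries}

For a smooth vector field $Y$ on $N$ we write
\[
q_Y(v):=\la\nabla_vY,v\ra .
\]
The Killing fields are those with $q_Y\equiv0$. We denote the tension field of a
map $\phi:M\to N$ by $\tau(\phi)$. If $\phi$ is weakly harmonic and $\eta$ is a
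compactly supported Lipschitz function on $M$, testing with $\eta\,Y\circ\phi$
gives
\begin{equation}\label{test}
\int_M\eta\sum_iq_Y(d\phi(e_i))=-\int_M\la Y\circ\phi,d\phi(\nabla\eta)\ra ,
\end{equation}
where $(e_i)$ is a local orthonormal frame.

\begin{defn}
A compact set $K\subset N$ \emph{carries an expanding field} if there is a
smooth vector field $Y$ on $N$ with $q_Y(v)>0$ for all unit vectors $v$ based at
points of $K$.
\end{defn}

The same $Y$ is then expanding on a neighborhood of $K$.

\begin{defn}
A \emph{stationary varifold} is a non-zero finite positive Borel measure $\mu$
with compact support in the unit tangent bundle of $N$, such that
$\int q_Y\,d\mu=0$ for every smooth $Y$. Its \emph{carrier} $|\mu|$ is the
projection of $\spt\mu$ to $N$.
\end{defn}

\begin{defn}
A \emph{balanced geodesic net} is a non-empty finite family of non-constant
geodesic arcs $e$ with weights $w_e>0$, such that at every point the weighted
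sum of the unit tangent vectors of the arcs issuing from that point vanishes.
The arcs may cross or overlap.
\end{defn}

The weighted arc length measure of a balanced net is a stationary varifold.

We need the following standard facts about a simply connected irreducible
symmetric space $N$ of compact type.
\begin{enumerate}[label=(S\arabic*)]
\item The sectional curvature of $N$ is non-negative.
\item The identity component $G$ of the isometry group is compact and acts
transitively. The identity component $H_x$ of the stabilizer of $x$ acts
irreducibly on $T_xN$.
\item A Killing field on a connected open subset of $N$ is the restriction of a
unique Killing field of $N$ \cite{No}.
\end{enumerate}

\section{Expanding Vector Fields and the Maximum Principle}

In this section the target is an arbitrary Riemannian manifold.

\subsection{The criterion and its dual}

\begin{prop}\label{dual}
Let $K\subset N$ be compact.
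\begin{enumerate}[label=\rm(\roman*)]
\item If $K$ carries an expanding field, then a neighborhood of $K$ has property
$(\star)$.
\item $K$ carries an expanding field if and only if there is no stationary
varifold $\mu$ with $|\mu|\subset K$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $\eta=1$ in \eqref{test}. In (ii), an expanding field clearly
excludes a stationary varifold. Suppose there is no expanding field. In the
space of continuous functions on the unit vectors over $K$, the linear subspace
of all $q_Y$ is then disjoint from the open convex cone of positive functions.
By the Hahn--Banach theorem, some non-zero continuous functional vanishes on
the subspace and is non-negative on the cone. It is represented by a stationary
varifold.
\end{proof}

\subsection{Estimates}

\begin{proof}[Proof of Theorem~\ref{estimates}]
Over $K$ we have $q_Y(v)\ge c|v|^2$, and $Y$ is bounded. Fix a center, let
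$\rho$ be the distance from it, and put
$\Theta(r)=r^{2-m}\int_{B_r}|d\phi|^2$. Assume that $B_{2r}$ is compactly
contained in the domain. Using the square of a cutoff function in \eqref{test}
and applying the Cauchy--Schwarz inequality, we get $\Theta(r)\le C$.

Next take a radial $\eta$ that equals $1$ on $B_r$ and decreases linearly to $0$
on $\partial B_{2r}$. Only the radial derivative appears on the right of
\eqref{test}, and so
\[
\Theta(r)^2\le Cr^{2-m}\int_{B_{2r}\setminus B_r}|\partial_\rho\phi|^2
\le C\big(\Theta(2r)-\Theta(r)\big).
\]
The last step is the monotonicity formula. Since $\Theta$ is monotone, it
follows that $\Theta(r)\to0$ as $r\to0$, at every center. Bethuel's
$\varepsilon$-regularity theorem for stationary harmonic maps \cite{Be} shows
that $\phi$ is smooth.

If the domain is $\R^m$, then $\Theta$ is monotone and bounded, and the same
inequality gives $\Theta(r)\to0$ as $r\to\infty$. Hence $\phi$ is constant.

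If the gradient estimate failed, the usual rescaling at points that maximize a
weighted gradient would give harmonic maps into $K$, defined on balls exhausting
$\R^m$, with $|d\phi|\le2$ and $|d\phi(0)|=1$. A subsequence would converge to a
non-constant harmonic map $\R^m\to K$, which is impossible.
\end{proof}

\subsection{Two examples}

\begin{eg}[An expanding field without a convex function]\label{pinwheel}
The three coordinate great circles divide $S^2$ into an octahedral pattern with
vertices $\pm e_1,\pm e_2,\pm e_3$. Delete the three open quarter circles
\[
(e_1,e_2),\qquad(-e_2,e_3),\qquad(-e_3,-e_1),
\]
and let $K$ be what remains of the three circles. It is a connected union of
three arcs of length $3\pi/2$. At each of the six vertices one arc ends, and
another one passes through at a right angle.

Every point of $K$ is an interior point of a geodesic contained in $K$. By
considering a maximum point on $K$, we see that no function is strictly convex
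near $K$. For the same reason, no strictly convex curve touches $K$ from
outside, so Sampson's maximum principle cannot be applied to $K$ either.

Nevertheless $K$ carries an expanding field. Suppose $\mu$ is stationary with
$|\mu|\subset K$, and let $(s,d)$ be Fermi coordinates along one of the nine
open edges. Test fields that equal $\chi(s)\,d\,\partial_d$ near the edge show
that $\mu$ is tangent to it. Test fields that equal $\chi(s)\partial_s$ then
show that its density on the edge is constant. Test fields
$\chi(r)\,r\partial_r$ centered at a vertex show that there is no mass over the
vertex. Thus $\mu$ is given by weights on the edges, in equilibrium at every
vertex. At a vertex, this forces the two collinear weights to agree and the
third weight to vanish. So each arc has constant weight, and this weight
vanishes at its ends. Hence $\mu=0$, a contradiction, and
Proposition~\ref{dual}(ii) applies.
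\end{eg}

\begin{eg}[A general target]\label{torus}
Let $x,y$ be linear coordinates on the universal cover of $T^2$ such that the
$x$-axis projects to a dense line. Give $\cR=T^2\times(-\frac12,\frac12)$ the
metric
\[
(1+z^3)\,dx^2+(1+z)\,dy^2+dz^2 .
\]
For $Y=e^z\partial_z$ we have
$q_Y(v)=e^z(\frac32z^2v_x^2+\frac12v_y^2+v_z^2)$. By \eqref{test}, a harmonic
map $\phi$ from a closed connected manifold takes its values in a single
$x$-line. Then $x\circ\phi$ is a well-defined harmonic function, and so $\phi$
is constant. Thus $\cR$ has property $(\star)$.

On the other hand, the $x$-lines in $T^2\times\{0\}$ are complete geodesics
$\gamma$. For an expanding field $Z$ on this torus, the bounded function
$\la Z,\gamma'\ra$ would grow at least linearly. So (a) does not imply (d) in an
arbitrary Riemannian manifold.
\end{eg}

\section{The Geometry of Geodesic Nets in Symmetric Spaces}\label{nets}

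From now on $N$ is as in Theorem~\ref{main}, and $\delta>0$ is smaller than its
injectivity radius. If $0<d(p,q)<\delta$, we write $u_{pq}\in T_pN$ for the unit
vector pointing towards $q$.

\begin{defn}
A vector field $Y$, defined on an arbitrary subset of $N$, is \emph{monotone} if
\begin{equation}\label{mono}
\la Y(p),u_{pq}\ra+\la Y(q),u_{qp}\ra\le0
\qquad\text{whenever }0<d(p,q)<\delta .
\end{equation}
\end{defn}

This says that $Y$ does not decrease short distances, to first order. Killing
fields satisfy \eqref{mono} with equality. A smooth monotone field on an open
set has $q_Y\ge0$.

\subsection{Thickening a stationary varifold}

\begin{lemma}\label{thick}
Let $\mu$ be a stationary varifold whose carrier lies in the open set $\cR$.
There is a non-empty connected open set $O$ with $\overline O\subset\cR$ that
has the following properties, for every $\delta$.
\begin{enumerate}[label=\rm(\roman*)]
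\item Every bounded continuous function on $O$ that is convex along the geodesic
segments in $O$ is constant.
\item Every bounded Borel monotone field on $O$ agrees almost everywhere with a
Killing field of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a connected open neighborhood $B$ of the identity in $G$ with
$\overline B\,|\mu|\subset\cR$. Let $O$ be a component of $B|\mu|$. The part of
$|\mu|$ in $O$ is open and closed in $|\mu|$, so the restriction of $\mu$ to it
is still stationary. Replacing $\mu$ by this restriction, we have $O=B|\mu|$.

Let $B'\Subset B$ be open and put $O'=B'|\mu|$. The sets $O'$ are relatively
compact in $O$ and exhaust it. We claim:
\begin{equation}\label{claim}
\text{if $Y$ is smooth on $O'$ and $q_Y\ge0$ there, then $q_Y=0$ on $O'$.}
\end{equation}
For $g\in B'$ the varifold $g_*\mu$ is stationary, and its carrier is a compact
subset of $O'$. Therefore $q_Y(gv)=0$ for all $v\in\spt\mu$. Let $x=gk\in O'$,
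and let $v\in\spt\mu$ be based at $k$. Then $q_Y(ghv)=0$ for all $h\in H_k$ near
the identity. By analyticity, these vectors $hv$ span the same subspace as the
whole orbit $H_kv$, which is $T_kN$ by (S2). The null vectors of a non-negative
quadratic form make up a subspace, so $q_Y$ vanishes on $T_xN$. This proves
\eqref{claim}.

Now let $\rho_\varepsilon$ be a smooth approximate identity on $G$. For a
bounded Borel function or vector field $Z$ on $O$, put
\[
Z_\varepsilon=\int_G(g_*Z)\,\rho_\varepsilon(g)\,dg .
\]
For small $\varepsilon$ this is defined on $O'$. It is smooth because $G$ is
transitive, and $Z_\varepsilon\to Z$ in $L^1(O')$. Since $G$ acts by isometries,
this operation preserves convexity and monotonicity.

If $f$ is convex, then $Y=\nabla e^{f_\varepsilon}$ satisfies
$q_Y=e^{f_\varepsilon}(\nabla^2f_\varepsilon+df_\varepsilon^2)\ge0$. By
\eqref{claim}, $df_\varepsilon=0$ on $O'$. Hence $f$ is locally constant, which
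gives (i).

If $Y$ is monotone, then $Y_\varepsilon$ is a Killing field on $O'$ by
\eqref{claim}. The Killing fields of $N$ form a finite-dimensional space. By
(S3), $Y$ therefore agrees almost everywhere with one of them near each point of
$O$, and with the same one throughout the connected set $O$. This gives (ii).
\end{proof}

\subsection{Local convex hulls}

Fix $O$ as in Lemma~\ref{thick}. Choose $\eta>0$, smaller than the injectivity
radius, such that the $3\eta$-neighborhood of $O$ lies in $\cR$. Let $U$ be the
open $2\eta$-neighborhood of $O$, and let $\delta<\eta$. Geodesics of length
less than $\delta$ between points of $U$ then stay in $\cR$.

We say that $p\in U$ is \emph{surrounded} by $S\subset U$ if the vectors
$u_{pq}$, for $q\in S$ with $0<d(p,q)<\delta$, are not contained in any closed
half-space of $T_pN$ bounded by a hyperplane through the origin. In that case a
finite subset $S'\subset S$ surrounds all points $p'$ near $p$. By \eqref{mono},
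$\la Y(p'),u_{p'q}\ra\le|Y(q)|$ for the relevant $q\in S'$. Hence
\begin{equation}\label{control}
|Y(p')|\le C\max_{S'}|Y|
\end{equation}
for every monotone field on $S'\cup\{p'\}$, with $C$ uniform for $p'$ near $p$.

Put $O_0=O$, and let $O_{k+1}$ be the set of points of $U$ surrounded by $O_k$.
These sets are open and increasing. Their union $\widehat O$ contains every
point of $U$ that it surrounds.

\begin{lemma}\label{hull}
$\overline O\subset\widehat O$.
\end{lemma}

\begin{proof}
Let $\psi=\min\{\eta,\dist(\cdot,U\setminus\widehat O)\}$. We show that $\psi$
is concave on $O$.

Let $x\in O$ with $r=\psi(x)<\eta$. There is a nearest point
$p\in U\setminus\widehat O$, and $B(x,r)\subset\widehat O$. Let $\sigma$ be the
unit speed minimizing geodesic from $p$ to $x$, and let $\nu=\sigma'(0)$. Every
geodesic leaving $p$ at an acute angle with $\nu$ enters $B(x,r)$. Since $p$ is
not surrounded by $\widehat O$, it follows that $\la u_{pq},\nu\ra\ge0$ for all
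$q\in\widehat O\cap B(p,\delta)$. As $\widehat O$ is open, we conclude that
\[
\exp_pz\in U\setminus\widehat O\qquad\text{for all }z\perp\nu,\ |z|<\delta .
\]
Given $v\in T_xN$, let $W^\perp$ be the parallel field along $\sigma$ whose
value at $x$ is the component of $v$ normal to $\sigma$. Put
\[
W(t)=W^\perp(t)+\frac tr\la v,\sigma'(r)\ra\sigma'(t),
\]
and let $L(s)$ be the length of the curve $t\mapsto\exp_{\sigma(t)}sW(t)$. For
small $s$ this curve joins $U\setminus\widehat O$ to $\exp_xsv$. Thus
$\psi(\exp_xsv)\le L(s)$, with equality at $s=0$. By the second variation
formula and (S1),
\[
L''(0)=-\int_0^r\la R(W^\perp,\sigma')\sigma',W^\perp\ra\,dt\le0 .
\]
At points where $\psi=\eta$, the constant $\eta$ is an upper support function.
So along every geodesic in $O$, the function $\psi$ has at each point an upper
support function with non-positive second derivative. It is therefore concave.

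By Lemma~\ref{thick}(i), $\psi$ is constant on $O$. The constant cannot be less
than $\eta$, since $\psi$ would then decrease as we move from $x$ towards $p$.
Hence $\psi=\eta$ on $O$, and the assertion follows.
\end{proof}

\begin{lemma}\label{finite}
There are a finite set $Q\subset U$ and a constant $C$ such that, with
$Q_0=Q\cap O$,
\[
|Y(p)|\le C\max_{Q_0}|Y|
\]
for every $p\in\overline O\cup Q$ and every monotone field $Y$ on $Q\cup\{p\}$.
Each point of $Q$ can be joined to $Q_0$ within $Q$ by steps of length less than
$\delta$.
\end{lemma}

\begin{proof}
Call a finite subset of $U$ admissible if it can be listed so that each of its
points outside $O$ is surrounded by the preceding ones. Finite unions of
admissible sets are admissible. By induction on $k$, every point of $O_k$ belongs
to an admissible set. Repeated use of \eqref{control} bounds a monotone field on
an admissible set by its values at the points that lie in $O$.

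By Lemma~\ref{hull}, every point of $\overline O$ is surrounded by $\widehat O$,
and hence by an admissible set. So \eqref{control} holds near that point with
$S'$ admissible. Cover $\overline O$ by finitely many such neighborhoods, and
let $Q$ be the union of the corresponding sets.
\end{proof}

\subsection{Rigid nets}

For a finite set $P\subset N$, let $E$ be the set of all unordered pairs
$\{p,q\}\subset P$ with $0<d(p,q)<\delta$. We regard them as geodesic edges.
Define
\[
F:\R^E\longrightarrow\bigoplus_{p\in P}T_pN,\qquad
F(w)_p=\sum_{q:\,\{p,q\}\in E}w_{pq}\,u_{pq}.
\]
The component $(F^*Y)_{pq}$ of the adjoint is the left side of \eqref{mono}.

\begin{defn}
We call $(P,E,w)$ a \emph{rigid net of mesh $\delta$} if the graph $(P,E)$ is
connected and has at least one edge, all $w_e$ are positive, $F(w)=0$, and every
element of $\ker F^*$ is the restriction to $P$ of a Killing field.
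\end{defn}

\begin{prop}\label{rigid}
If the open set $\cR$ contains the carrier of a stationary varifold, then it
contains rigid nets of every sufficiently small mesh.
\end{prop}

\begin{proof}
Let $O$, $U$, $\delta$ and $Q$ be as above. Let $D=\{d_1,d_2,\dots\}$ be dense in
$O$, and put $P_j=Q\cup\{d_1,\dots,d_j\}$. Since $O$ is connected, the graph on
$P_j$ is connected for large $j$. Its edges lie in $\cR$. We claim that, for
large $j$, every monotone field on $P_j$ is the restriction of a Killing field.

Suppose that $Y_j$ is a counterexample for infinitely many $j$. After
subtracting a Killing field, we may assume that $Y_j|_{Q_0}$ is orthogonal, in
$\bigoplus_{p\in Q_0}T_pN$, to the restrictions of all Killing fields. By
Lemma~\ref{finite}, $Y_j|_{Q_0}\ne0$, and we normalize so that
$\max_{Q_0}|Y_j|=1$. The same lemma gives $|Y_j|\le C$ on $P_j$. A diagonal
subsequence converges pointwise to a bounded monotone field $Y$ on $Q_0\cup D$.

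The closure in $TN$ of the graph of $Y$ has non-empty compact fibers over $O$.
It therefore has a Borel section over $O$ that extends $Y$, and we call this
section $Y$ again. Inequality \eqref{mono} passes to limits, so $Y$ is monotone
on $O$. By Lemma~\ref{thick}(ii), $Y$ equals a Killing field $\xi$ almost
everywhere. For $p\in Q_0$, inequality \eqref{mono} for $Y-\xi$ now gives
\[
\la Y(p)-\xi(p),u_{px}\ra\le0\qquad\text{for almost all $x$ near $p$.}
\]
Hence $Y=\xi$ on $Q_0$. But $Y|_{Q_0}$ is non-zero and orthogonal to
$\xi|_{Q_0}$. This contradiction proves the claim.

Take $P=P_j$ with $j$ large. Elements of $\ker F^*$ are monotone, so they are
restrictions of Killing fields. Moreover, $F^*Y\le0$ implies $F^*Y=0$. By
Stiemke's theorem of the alternative \cite{St}, the latter property is
equivalent to the existence of $w$ with $F(w)=0$ and all $w_e>0$.
\end{proof}

\section{From Geodesic Nets to Harmonic Maps}\label{surfaces}

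Let $\phi_0:\Sigma\to N$ be a smooth map from a Riemannian manifold. Let $V$ be
a small section of $\phi_0^*TN$, and put $\phi=\exp_{\phi_0}V$. Then
$d\phi=\Xi_Vd\phi_0+\Psi_V\nabla V$, where the linear maps $\Xi_V$ and $\Psi_V$
are given by Jacobi fields. Both agree with parallel transport along the radial
geodesic up to $O(|V|^2)$, and their covariant derivatives vanish at $V=0$.
Differentiating once more, we obtain
\begin{equation}\label{tension}
\begin{gathered}
\Psi_V^{-1}\tau(\phi)=\tau(\phi_0)+\Delta V+\mathcal N(V),\\
|\mathcal N(V)|\le C_0|V|\big(|d\phi_0|^2+|\nabla V|^2+|\tau(\phi_0)|\big).
\end{gathered}
\end{equation}
Here $\mathcal N$ depends smoothly on $V$ and $\nabla V$, and $C_0$ depends only
on $N$.

\begin{prop}\label{glue}
Let $(P,E,w)$ be a rigid net of mesh $\delta$, where $18C_0\delta^2\le1$. Let $g$
be at least the first Betti number of the graph $(P,E)$. Then there are harmonic
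maps from closed Riemann surfaces of genus $g$ to $N$ whose images converge to
the net in the Hausdorff distance.
\end{prop}

\subsection{The domain and the approximate solution}

For each $p\in P$, choose a compact connected oriented surface $S_p$ with one
boundary circle for each edge at $p$. Give it a metric that is a product near
the boundary, with boundary circles of length $1$. For an edge $e$ of length
$\ell_e<\delta$ and a large parameter $T$, put
\[
L_e=1+T\ell_e/w_e,\qquad C_e=[0,L_e]\times\R/\Z .
\]
Glue the cylinders $C_e$ to the surfaces $S_p$, as prescribed by the graph, to
form a closed oriented surface $\Sigma$. By the choice of the genera of the
$S_p$, we arrange that $\Sigma$ has genus $g$. Let $\Sigma_*$ be the union of
the $S_p$ and the collars of length $1$ at both ends of all cylinders.

Fix a smooth non-decreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$,
$\beta=1$ on $[1,\infty)$ and $\int_0^1\beta=\frac12$. Put
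$\beta_e(s)=\beta(s)\beta(L_e-s)$. For $t\in\R^E$ with $|t|\le\frac12$, let
$g_t$ be the metric on $\Sigma$ that is unchanged on the $S_p$ and equals
\[
ds^2+(1+t_e\beta_e(s))^2d\theta^2\qquad\text{on }C_e .
\]
We write $\tau_t$, $\Delta_t$ and $\mathcal N_t$ for the corresponding operators.

Define $\phi_0=p$ on $S_p$. On $C_e$, let $\phi_0$ depend only on $s$ and run
through the edge $e$ with speed $\beta_e(s)w_e/T$. The total distance covered is
$(L_e-1)w_e/T=\ell_e$, so $\phi_0$ is a smooth map onto the net. Parallel
transport along the edges identifies $\phi_0^*TN$ with $T_pN$ over $S_p$ and
over the interiors of the adjacent cylinders. In this trivialization the
connection is trivial.

The field $\tau_t(\phi_0)$ is supported in the collars and is bounded by $C/T$.
On the collar of $e=\{p,q\}$ next to $p$, the divergence theorem gives
\begin{equation}\label{force}
\int\tau_t(\phi_0)\,dvol_{g_t}=\frac{(1+t_e)w_e}{T}\,u_{pq}.
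\end{equation}

Choose smooth functions $\chi_p\ge0$ with integral $1$, supported in the
interior of $S_p$. Let $\mathcal H$ be the space of $W^{1,2}$ sections $V$ of
$\phi_0^*TN$ with $\int\chi_pV=0$ for all $p$. We write $\|\cdot\|$ for the
$L^2$ norm with respect to $g_0$. Constants may depend on the net and on the
$S_p$, but never on $T$ or $t$.

\begin{lemma}\label{poincare}
For large $T$ and $V\in\mathcal H$,
\begin{gather*}
\|V\|_{L^2(\Sigma_*)}\le C\|\nabla V\|,\qquad\|V\|\le CT\|\nabla V\|,\qquad
\int|d\phi_0|^2|V|^2\le3\delta^2\|\nabla V\|^2,\\
\|V\|_\infty\le C\big(T^{1/2}\|\nabla V\|+\|\nabla V\|_\infty\big).
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality is the Poincar\'e inequality on the components of
$\Sigma_*$, which do not depend on $T$. Integration in $s$, starting from a
collar, gives
\[
\|V\|_{L^2(C_e)}^2\le2L_e\|V\|^2_{L^2(\Sigma_*)}+2L_e^2\|\nabla V\|^2_{L^2(C_e)}.
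\]
This implies the second inequality. It also implies the third, because
$|d\phi_0|\le\delta/(L_e-1)$ on $C_e$ and $d\phi_0=0$ elsewhere.

For the last one, note that $|V|\le C\|\nabla V\|_\infty$ on $\Sigma_*$. The mean
values of $V$ on any two circles of $C_e$ differ by at most
$L_e^{1/2}\|\nabla V\|$, and the oscillation of $V$ on each circle is at most
$\|\nabla V\|_\infty$.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Proposition~\ref{glue}]
We write $tw$ for the vector $(t_ew_e)_{e\in E}$. Since all $w_e$ are positive,
there is an injective linear map $A:\im F\to\R^E$ with $F((Ay)w)=y$. Let $\pi$ be
the orthogonal projection onto $\im F$.

For constants $\Lambda,\Lambda'$ to be chosen, let $\mathcal C$ be the closed
convex set of pairs $(V,t)\in(C^1\cap\mathcal H)\times\im A$ with
\[
\|\nabla V\|\le\Lambda/T,\qquad\|\nabla V\|_\infty\le\Lambda'/T,\qquad
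|t|\le T^{-1/4}.
\]
Below, only the terms written as $O(\cdot)$ depend on $\Lambda$ and $\Lambda'$,
and $T$ is chosen last. By Lemma~\ref{poincare}, $\|V\|_\infty=O(T^{-1/2})$ on
$\mathcal C$.

Given $(V,t)\in\mathcal C$, put $f=\tau_t(\phi_0)+\mathcal N_t(V)$. Minimizing
the associated quadratic functional over $\mathcal H$, we obtain unique
$V'\in\mathcal H$ and $\lambda=(\lambda_p)\in\bigoplus T_pN$ with
\begin{equation}\label{linear}
\Delta_tV'+f=\sum_p\chi_p\lambda_p .
\end{equation}
Put $t'=t-A\pi(T\lambda)$. We show that $(V',t')\in\mathcal C$.

\emph{Step 1: the energy of $V'$.} Test \eqref{linear} with $V'$. The multipliers
drop out, and comparison of $g_t$ with $g_0$ gives
\[
\tfrac12\|\nabla V'\|^2\le\tfrac32\int|f||V'|\,dvol_{g_0}.
\]
We estimate the right side with \eqref{tension} and Lemma~\ref{poincare}. The
terms containing $\tau_t(\phi_0)$ are supported in $\Sigma_*$ and contribute at
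most $CT^{-1}\|\nabla V'\|$. For the other two terms we have
\begin{gather*}
\int|d\phi_0|^2|V||V'|\le3\delta^2\|\nabla V\|\,\|\nabla V'\|,\\
\int|V||\nabla V|^2|V'|\le\|V\|_\infty\|\nabla V\|_\infty\|\nabla V\|\,\|V'\|
=O(T^{-3/2})\|\nabla V'\|.
\end{gather*}
Thus there is a constant $C_1>0$ such that
\[
\|\nabla V'\|\le\frac{C_1}T+9C_0\delta^2\frac\Lambda T+O(T^{-3/2}).
\]
Choose $\Lambda=3C_1$. Since $9C_0\delta^2\le\frac12$, we get
$\|\nabla V'\|\le\Lambda/T$ for large $T$.

\emph{Step 2: the multipliers.} Let $\zeta_p$ be the function that equals $1$ on
$S_p$ and on the collars next to it, decreases linearly to $0$ along the middle
parts of the adjacent cylinders, and vanishes elsewhere. Then
$\|d\zeta_p\|\le CT^{-1/2}$. Test \eqref{linear} with $\zeta_pz$, where
$z\in T_pN$ is a unit vector, extended as a parallel section.

The term $\Delta_tV'$ contributes at most
$C\|\nabla V'\|\,\|d\zeta_p\|=O(T^{-3/2})$. Also
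$\int|\mathcal N_t(V)|=O(T^{-3/2})$, because $|d\phi_0|^2$, $|\nabla V|^2$ and
$|\tau_t(\phi_0)|$ all have integral $O(T^{-1})$. From \eqref{force} and
$F(w)=0$ we obtain
\[
T\lambda=F(tw)+O(T^{-1/2}).
\]
In particular $|\lambda|\le1/T$ for large $T$. Since $t\in\im A$, we have
$A\pi F(tw)=t$. Hence $|t'|=O(T^{-1/2})$, and this is at most $T^{-1/4}$ for
large $T$.

\emph{Step 3: the gradient of $V'$.} For large $T$ we have
$\|f\|_\infty\le C/T$. The metrics $g_t$ have uniformly bounded geometry, and
the connection is locally trivial. Interior elliptic estimates, applied to $V'$
minus its mean value on balls of a fixed size, give
\[
\|\nabla V'\|_\infty\le C\big(\|\nabla V'\|+\|f\|_\infty+|\lambda|\big)
\le C_2/T .
\]
The constant $C_2$ does not depend on $\Lambda'$, and we choose $\Lambda'=C_2$.

\emph{Step 4: conclusion.} For fixed large $T$, the map $(V,t)\mapsto(V',t')$
takes $\mathcal C$ into itself and is continuous in the $C^1$ topology. It is
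compact, since $V'$ is bounded in $W^{2,r}$ for every $r<\infty$. By Schauder's
theorem it has a fixed point $(V,t)$. There $\pi\lambda=0$, that is,
$\lambda\in\ker F^*$. By \eqref{tension}, the map $\phi=\exp_{\phi_0}V$ satisfies
\[
\tau_t(\phi)=\sum_p\chi_p\Psi_V\lambda_p .
\]
Because the net is rigid, there is a Killing field $\xi$ with
$\xi(p)=\lambda_p$ for all $p$. Using a fixed linear extension operator, we may
assume that $\|\xi\|_{C^1}\le C|\lambda|$. The energy is invariant under
isometries of $N$, and so
\[
0=\int\la\tau_t(\phi),\xi\circ\phi\ra\,dvol_{g_t}
=\big(1+O(T^{-1/2})\big)|\lambda|^2 .
\]
Therefore $\lambda=0$. Thus $\phi$ is a $C^1$ weakly harmonic map from
$(\Sigma,g_t)$, and it is smooth by elliptic regularity. Its uniform distance
from $\phi_0$ is $O(T^{-1/2})$.
\end{proof}

\section{Main Results}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{main}]
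The image of a closed manifold is compact, and so is a net. Hence (d) implies
(a) and (c), by Proposition~\ref{dual}. Clearly (a) implies (b).

Suppose that (d) fails. By Proposition~\ref{dual}(ii), $\cR$ contains the
carrier of a stationary varifold. By Proposition~\ref{rigid}, it contains a
rigid net of mesh $\delta$ with $18C_0\delta^2\le1$. So (c) fails. For every
large $g$, Proposition~\ref{glue} gives harmonic maps from surfaces of genus $g$
whose images converge to this net. Eventually these maps are non-constant and
take values in $\cR$. So (b) fails as well.
\end{proof}

\begin{rmk}
The theorem remains true for Riemannian quotients of $N$, such as the
corresponding unoriented Grassmannians. The covering group is finite, so
expanding fields can be averaged over it, and nets and harmonic maps can be
projected.
\end{rmk}

\subsection{Regions of the two-sphere}

Let $\Pi\subset\R^3$ be a convex polytope that is not a point; segments and
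polygons are allowed. Let $\Gamma(\Pi)$ be the set of $x\in S^2$ for which
$\la x,\cdot\ra$ attains its maximum over $\Pi$ at more than one point.

\begin{cor}\label{polytope}
An open set $\cR\subset S^2$ has property $(\star)$ if and only if it contains
none of the sets $\Gamma(\Pi)$. If $S^2\setminus\cR$ has at most two connected
components, then $\cR$ has property $(\star)$ if and only if it contains no
great circle.
\end{cor}

\begin{proof}
The balanced nets in $S^2$ are exactly the sets $\Gamma(\Pi)$. This is the
classical construction of reciprocal figures, which we recall. The set
$\Gamma(\Pi)$ consists of one arc for each edge of $\Pi$ (a full great circle if
$\Pi$ is a segment). With the edge lengths as weights it is balanced, because
the boundary of each two-dimensional face closes up.

Conversely, subdivide a balanced net and add the weights of overlapping arcs, so
that it becomes an embedded graph. Assign vectors $a_D\in\R^3$ to the
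complementary regions $D$ by the rule $a_{D'}-a_D=w_en$. Here $e$ separates $D$
from $D'$, and $n$ is the unit normal to the plane of $e$ that points towards
$D'$. The rule is consistent around each vertex by the balancing condition, and
hence on all of $S^2$. The function that equals $\la a_D,\cdot\ra$ on the cone
over $D$ is continuous and convex. It is the support function of the convex hull
$\Pi$ of the $a_D$, and $\Gamma(\Pi)$ is the given net. The first assertion now
follows from Theorem~\ref{main}.

For the second, suppose that $\Gamma(\Pi)\subset\cR$. Each component of
$S^2\setminus\cR$ lies in the open normal cone of a vertex of $\Pi$. So
$S^2\setminus\cR$ lies in the union of the cones of two distinct vertices $a$
and $b$. The great circle orthogonal to $a-b$ misses both cones.
\end{proof}

Kendall's region \cite{Ke,AJ2} shows that the number two cannot be increased.

\begin{proof}[Proof of Theorem~\ref{strict}]
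\emph{The first implication.} By Proposition~\ref{dual}, a small connected
neighborhood of the set $K$ in Example~\ref{pinwheel} has property $(\star)$. It
supports no strictly convex function.

\emph{The second implication.} Let $\Gamma\subset S^2$ consist of three meridians
that meet at the poles at angles of $2\pi/3$, and let $\cR$ be a thin tubular
neighborhood of $\Gamma$. Since $\Gamma$ is a balanced net, $\cR$ does not have
property $(\star)$. Since $\Gamma$ contains no great circle, neither does $\cR$,
if it is thin enough.

Let $\phi:S^m\to\cR$ be harmonic, $m\ge2$. Lift $\phi$ to the universal cover of
$\cR$, which is a thickened infinite tree. Subdivide the tree into edges of
length $\ell=\pi/8$. Choose a root far from the image of $\phi$, and direct all
edges away from it. For an edge $e$ starting at $p$, cut the strip around $e$
along the arc $c_e$ on which $d(\cdot,p)=\ell/2$. Let $\Omega_e$ be the piece
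between $c_e$ and the cuts on the edges following $e$. We include the latter
cuts in $\Omega_e$, but not $c_e$.

The function $f_e=d(\cdot,p)^2$ is strictly convex near $\Omega_e$. It equals
$\ell^2/4$ on $c_e$ and is larger on $\Omega_e$. Among the finitely many pieces
that meet the image of $\phi$, take one that is farthest from the root. Then the
subharmonic function $f_e\circ\phi$ attains its maximum over
$\phi^{-1}(\Omega_e)$, and this set is open. By the strong maximum principle,
the set of maximum points is open and closed in $S^m$. Strict convexity now
shows that $\phi$ is constant.

\emph{The third implication.} Regard $S^4$ as the unit sphere in the space of
traceless symmetric $3\times3$ matrices. The Veronese map
$x\mapsto(3xx^T-I)/\sqrt6$ is a non-constant harmonic map $S^2\to S^4$. All
matrices in its image have positive determinant. A small connected neighborhood
of the image therefore contains no antipodal pair, and hence no closed geodesic.
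\end{proof}

\subsection{Grassmannians and Bernstein-type theorems}

Let $f:\R^p\to\R^{n-p}$ have a minimal graph of bounded slope. The tangent cone
argument of Fischer-Colbrie \cite{FC}, in the form given in
\cite[Section 3.2]{AJ1}, shows that $f$ is affine if the closure of its Gauss
image lies in a region with property $(\star)$. With Proposition~\ref{dual} this
gives the following.

\begin{cor}\label{bernstein}
An entire minimal graph of bounded slope is an affine plane if the closure of
its Gauss image carries an expanding vector field.
\end{cor}

For $G^+_{p,n}\neq G^+_{2,4}$, Theorem~\ref{main} shows that every Bernstein
theorem obtained from property $(\star)$ in this way is a special case of
Corollary~\ref{bernstein}. To go further one must use more about Gauss maps than
their harmonicity.

We close with the regions defined by a bound on the slope. Let
$e_1,\dots,e_p,n_1,\dots,n_{n-p}$ be an orthonormal basis of $\R^n$. For
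$P\in G^+_{p,n}$, put $\omega(P)=\la P,e_1\wedge\dots\wedge e_p\ra$. On a graph,
$1/\omega$ is the slope $\Delta_f=\det(I+Df^TDf)^{1/2}$.

\begin{cor}\label{slope}
Let $p\ge2$, $n-p\ge2$ and $\beta>1$. The region
$\{\omega>1/\beta\}\subset G^+_{p,n}$ has property $(\star)$ if and only if
$\beta\le2$.
\end{cor}

\begin{proof}
Sufficiency is due to Jost--Xin \cite{JX}. If $\omega>\frac12$, any two Jordan
angles satisfy $\cos\theta_i\cos\theta_j>\frac12$, and hence
$\theta_i+\theta_j<\frac\pi2$. They prove that the squared distance from
$e_1\wedge\dots\wedge e_p$ is strictly convex on the region defined by these
inequalities.

Necessity is elementary. Consider
\[
P(t)=\tfrac12(e_1+\cos t\,n_1+\sin t\,n_2)\wedge(e_2-\sin t\,n_1+\cos t\,n_2)
\wedge e_3\wedge\dots\wedge e_p .
\]
With $z=x_1+ix_2$ and $\zeta$ the complex coordinate on the span of $n_1,n_2$,
the first two factors span the complex line $\{\zeta=e^{it}z\}$. So $P(t)$ runs
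through an equator of the totally geodesic
$\mathbb{CP}^1\subset G^+_{2,4}\subset G^+_{p,n}$. It is a closed geodesic, and
$\omega(P(t))=\frac12$ for all $t$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ABG} R. Assimos, B. M. B\'ek\'esi and G. Gentile, \emph{Perturbed cone
theorems for proper harmonic maps}, arXiv:2312.12375.

\bibitem{AJ1} R. Assimos and J. Jost, \emph{The geometry of maximum principles
and a Bernstein theorem in codimension 2}, arXiv:1811.09869.

\bibitem{AJ2} R. Assimos and J. Jost, \emph{Harmonic maps from surfaces of
arbitrary genus into spheres}, arXiv:1910.13966.

\bibitem{Be} F. Bethuel, \emph{On the singular set of stationary harmonic maps},
Manuscripta Math. 78 (1993), 417--443.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

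\bibitem{FC} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal
submanifolds of the sphere}, Acta Math. 145 (1980), 29--46.

\bibitem{Go} W. B. Gordon, \emph{Convex functions and harmonic maps}, Proc.
Amer. Math. Soc. 33 (1972), 433--437.

\bibitem{HJW} S. Hildebrandt, J. Jost and K.-O. Widman, \emph{Harmonic mappings
and minimal submanifolds}, Invent. Math. 62 (1980), 269--298.

\bibitem{JX} J. Jost and Y. L. Xin, \emph{Bernstein type theorems for higher
codimension}, Calc. Var. Partial Differential Equations 9 (1999), 277--296.

\bibitem{JXY} J. Jost, Y. L. Xin and L. Yang, \emph{The regularity of harmonic
maps into spheres and applications to Bernstein problems}, J. Differential Geom.
90 (2012), 131--176.

\bibitem{Ke} W. S. Kendall, \emph{The propeller: a counterexample to a
conjectured criterion for the existence of certain convex functions}, J. London
Math. Soc. 46 (1992), 364--374.

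\bibitem{LO} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness
and irregularity of solutions to the minimal surface system}, Acta Math. 139
(1977), 1--17.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{No} K. Nomizu, \emph{On local and global existence of Killing vector
fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{RW} B. Roth and W. Whiteley, \emph{Tensegrity frameworks}, Trans. Amer.
Math. Soc. 265 (1981), 419--446.

\bibitem{RV} E. A. Ruh and J. Vilms, \emph{The tension field of the Gauss map},
Trans. Amer. Math. Soc. 149 (1970), 569--573.

\bibitem{Sa} J. H. Sampson, \emph{Some properties and applications of harmonic
mappings}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 211--228.

\bibitem{St} E. Stiemke, \emph{\"Uber positive L\"osungen homogener linearer
Gleichungen}, Math. Ann. 76 (1915), 340--342.

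\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated
manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem{Wh} B. White, \emph{Which ambient spaces admit isoperimetric
inequalities for submanifolds?}, J. Differential Geom. 83 (2009), 213--228.

\bibitem{Ya} P.-F. Yao, \emph{On the observability inequalities for exact
controllability of wave equations with variable coefficients}, SIAM J. Control
Optim. 37 (1999), 1568--1599.

\end{thebibliography}
\end{document}
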